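\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Ig}{\I_{\sqcup\gamma}}
\newcommand{\Prem}{\mathit{Pr}}
\newcommand{\Ind}{\mathit{Ind}}
\newcommand{\CoInd}{\mathit{CoInd}}
\newcommand{\Gen}{\mathit{Gen}}
\newcommand{\maxElem}{\mathit{maxElem}}

\title{Coaxioms: a short proof that the semantics agree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An inference system with coaxioms can be interpreted by a fixed point, by possibly infinite proof trees, or by sequences of well-founded approximations. Dagnino proved that these interpretations coincide. We give a short, self-contained proof, which needs no convergence theorem for trees and no iteration of the inference operator. It rests on one construction, grafting, and on the observation that the judgements in the settled parts of an approximating sequence form a consistent set. The argument also gives more: every approximating proof sequence certifies its root, with no assumption on its limit and no bound on the number of premises.
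\end{abstract}

\section{Introduction}\label{sect:intro}

A recursive definition written as a set of rules has two classical readings. The inductive one admits only well-founded derivations, and the coinductive one admits all derivations. On infinite data, the intended meaning often lies strictly between them. Coaxioms, introduced by Ancona, Dagnino and Zucca~\cite{ADZ17}, are a way to select it.

Take an example from~\cite{Dag19}, the maximum of a stream of integers. It is defined by one rule and one coaxiom, the latter drawn with a thick line:
\[
\frac{\maxElem(l,y)}{\maxElem(x{::}l,\ \max\{x,y\})}
\qquad\qquad
\genfrac{}{}{1.2pt}{}{}{\maxElem(x{::}l,\ x)}
\]
If $l=1{::}l$, the rule gives an infinite derivation of $\maxElem(l,y)$ for every $y\ge1$. Only for $y=1$ is there also a finite derivation starting from the coaxiom. In that case, moreover, the coaxiom can be placed as far from the root as we like.

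The main theorem of Dagnino's paper~\cite{Dag19} turns this picture into an equivalence. A judgement belongs to the fixed point generated by the coaxioms exactly when it has a sequence of well-founded proofs in which the coaxioms recede to infinity and the initial parts stabilise \cite[Theorem~4.17]{Dag19}. Two further equivalent conditions are stated in terms of a single, possibly infinite, proof tree \cite[Corollaries~4.7 and~4.11]{Dag19}.

The proof in~\cite{Dag19} builds the sequence by recursion, and builds its limit by means of two convergence theorems. It then checks that the limit is a proof tree, and returns to the fixed point through the iterates of the inference operator. When the approximations may grow in breadth, the limit can fail to be a proof tree. This case is therefore covered only under an extra hypothesis, either on the limit or on the number of premises.

We avoid passing to the limit in both directions. Starting from the fixed point, we write down the infinite tree first. We obtain its $n$-th approximation by cutting it at depth $n$ and grafting well-founded proofs onto the cut. Starting from a sequence $(t_n)$, we discard the shape of the trees and keep only the set $S_n$ of judgements found in $t_n$ at depth at most $n$. If $F$ is the inference operator, then
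\[
S_n\subseteq F(S_{n+1}),
\]
so $\bigcup_n S_n$ is consistent, and coinduction finishes the proof. Neither extra hypothesis is needed.

Section~\ref{sect:is} fixes the definitions and Section~\ref{sect:fp} treats the fixed point. Section~\ref{sect:trees} proves the equivalence (Theorem~\ref{thm:main}), and Section~\ref{sect:corules} extends it to corules. Section~\ref{sect:related} compares the argument with earlier ones, and Section~\ref{sect:conclu} concludes. We work in ordinary set theory with choice, and the proofs use no result from the literature.

\section{Inference systems with coaxioms}\label{sect:is}

Fix a set $\U$ of \emph{judgements}. A \emph{rule} is a pair $(\Prem,c)$ consisting of a set of \emph{premises} $\Prem\subseteq\U$, of any cardinality, and a \emph{conclusion} $c\in\U$. An \emph{inference system} is a set $\J$ of rules. Its \emph{inference operator} is the monotone map
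\[
F_\J(S)=\{c\mid (\Prem,c)\in\J\text{ for some }\Prem\subseteq S\}.
\]
We call $S$ \emph{closed} for $\J$ if $F_\J(S)\subseteq S$, and \emph{consistent} for $\J$ if $S\subseteq F_\J(S)$. We write $\Ind(\J)$ for the intersection of the closed sets, which is itself closed, and $\CoInd(\J)$ for the union of the consistent sets.

\begin{defi}[\cite{ADZ17,Dag19}]\label{def:gen}
An \emph{inference system with coaxioms} consists of an inference system $\I$ and a set $\gamma\subseteq\U$. Put
\[
\Ig=\I\cup\{(\emptyset,c)\mid c\in\gamma\},\qquad
\beta=\Ind(\Ig),\qquad
\I_{\sqcap\beta}=\{(\Prem,c)\in\I\mid c\in\beta\}.
\]
The \emph{interpretation generated by the coaxioms} is $\Gen(\I,\gamma)=\CoInd(\I_{\sqcap\beta})$.
\end{defi}

From now on $(\I,\gamma)$ is fixed, and we abbreviate $F=F_\I$ and $G=\Gen(\I,\gamma)$. Unless another system is named, ``closed'' and ``consistent'' refer to $\I$. Thus $\beta$ is the least closed set containing $\gamma$.

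\section{Fixed point semantics}\label{sect:fp}

All we need about $G$ follows from Tarski's argument~\cite{Tar55}.

\begin{prop}\label{prop:fp}
$G$ is the greatest consistent subset of $\beta$, and $F(G)=G$.
\end{prop}
\begin{proof}
The inference operator of $\I_{\sqcap\beta}$ is $S\mapsto F(S)\cap\beta$. So $G$ is the union of the consistent subsets of $\beta$. Each of these subsets satisfies $S\subseteq F(S)\subseteq F(G)$, whence $G\subseteq F(G)$. It follows that $F(G)\subseteq F(F(G))$. Also $F(G)\subseteq F(\beta)\subseteq\beta$. Thus $F(G)$ is a consistent subset of $\beta$, and so $F(G)\subseteq G$.
\end{proof}

In particular, $G$ is the greatest fixed point of $F$ below $\beta$, called the \emph{bounded fixed point} in~\cite{Dag19}.

\section{Proof trees and their approximations}\label{sect:trees}

\subsection{Trees and grafting}

The children of a node in a proof tree carry distinct judgements. A node can therefore be named by the string of judgements leading to it. This is the canonical representation of \cite[Section~4.1]{Dag19}, except that we include the root in each string.

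\begin{defi}\label{def:tree}
A \emph{tree} with \emph{root} $j$ is a non-empty set $t$ of finite strings over $\U$, all starting with $j$, which is closed under non-empty prefixes. A string $\alpha=j_0\cdots j_k$ in $t$ is a \emph{node} of \emph{depth} $k$ with \emph{label} $j_k$. Its \emph{children} are the nodes $\alpha p$ with $p\in\U$, and the \emph{step} of $t$ at $\alpha$ is the pair
\[
\bigl(\{p\in\U\mid\alpha p\in t\},\ j_k\bigr).
\]
A \emph{proof tree in $\J$} is a tree whose steps are all rules of $\J$. A tree is \emph{well-founded} if it has no infinite branch, that is, no infinite string all of whose non-empty finite prefixes are nodes.
\end{defi}

A judgement \emph{has} a tree if it is the root of that tree. We write $t[n]$ for the set of nodes of $t$ of depth at most $n$. Note that $t[n]$ determines the steps of $t$ at depths less than $n$.

\begin{lem}[Grafting]\label{lem:graft}
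Let $t$ be a tree and $n\in\N$. Suppose that the steps of $t$ at depths less than $n$ are rules of $\J$, and that every label at depth $n$ has a well-founded proof tree in $\J$. Then there is a well-founded proof tree $t'$ in $\J$ with $t'[n]=t[n]$.
\end{lem}
\begin{proof}
For each label $p$ at depth $n$, choose a well-founded proof tree $w_p$ in $\J$ with root $p$. Put
\[
t'=t[n]\ \cup\ \{\alpha u\mid \alpha p\text{ is a node of $t$ of depth $n$, and }u\in w_p\},
\]
where $\alpha$ is empty if $n=0$. This is a tree with $t'[n]=t[n]$, so its steps at depths less than $n$ are those of $t$. Every other node has the form $\alpha u$ above, and the step there is the step of $w_p$ at $u$. Hence $t'$ is a proof tree in $\J$. An infinite branch of $t'$ would consist of some $\alpha$ followed by an infinite branch of some $w_p$, so there is none.
\end{proof}

Grafting at depth $1$ gives the classical description of the inductive interpretation~\cite{Acz77}.

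\begin{lem}\label{lem:ind}
All labels of a well-founded proof tree in $\J$ belong to $\Ind(\J)$. Conversely, every element of $\Ind(\J)$ has a well-founded proof tree in $\J$.
\end{lem}
\begin{proof}
Since $\Ind(\J)$ is closed for $\J$, a node of a proof tree labelled outside $\Ind(\J)$ has a child labelled outside $\Ind(\J)$. One such node would therefore yield an infinite branch.

Conversely, let $R$ be the set of roots of well-founded proof trees in $\J$. If $(\Prem,c)\in\J$ and $\Prem\subseteq R$, apply Lemma~\ref{lem:graft} with $n=1$ to the tree $\{c\}\cup\{cp\mid p\in\Prem\}$. This gives $c\in R$. So $R$ is closed for $\J$, and $\Ind(\J)\subseteq R$.
\end{proof}

\subsection{Approximating proof sequences}

\begin{defi}\label{def:approx}
An \emph{approximated proof tree of level $n$} is a well-founded proof tree in $\Ig$ whose steps at depths less than $n$ are rules of $\I$. We write $\T_n$ for the set of these trees. A sequence $(t_n)_{n\in\N}$ of trees with root $j$ and with $t_n\in\T_n$ is
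\begin{itemize}
\item an \emph{approximating proof sequence} for $j$ if $t_n[n]\subseteq t_{n+1}[n]$ for all $n$;
\item a \emph{strongly approximating proof sequence} for $j$ if $t_n[n]=t_{n+1}[n]$ for all $n$.
\end{itemize}
Its \emph{limit} is $\bigcup_n t_n[n]$.
\end{defi}

These are the notions of \cite[Section~4.3]{Dag19}. In the canonical representation, the relations written $\triangleleft_n$ and $\bowtie_n$ there are inclusion and equality of the truncations at depth $n$, and the limit $\bigvee_n t_n$ constructed there is the union above. The sets $\T_n$ are introduced there by recursion: $\T_0$ consists of the well-founded proof trees in $\Ig$, and
\begin{equation}\label{eq:rec}
t\in\T_{n+1}\iff
\text{the step at the root of $t$ is in $\I$ and all direct subtrees of $t$ are in $\T_n$.}
\end{equation}
Our sets satisfy the same recursion. Indeed, the steps of $t$ at depth $k+1$ are the steps of its direct subtrees at depth $k$, and $t$ is well-founded exactly when all its direct subtrees are.

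We can now prove the equivalence. Conditions 1, 4 and 5 below form Theorem~4.17 of~\cite{Dag19}, and conditions 2 and 3 are those of its Corollaries~4.7 and~4.11. Condition 6 is shown there to be equivalent to the others when the number of premises has a uniform finite bound (Corollary~4.19).

\begin{thm}\label{thm:main}
For every inference system with coaxioms $(\I,\gamma)$ and every judgement $j$, the following conditions are equivalent:
\begin{enumerate}
\item $j\in\Gen(\I,\gamma)$;
\item $j$ has a proof tree in $\I$, each label of which has a well-founded proof tree in $\Ig$;
\item $j$ has a proof tree in $\I$, each label of which has approximated proof trees of all levels;
\item $j$ has a strongly approximating proof sequence;
\item $j$ has an approximating proof sequence whose limit is a proof tree in $\I$;
\item $j$ has an approximating proof sequence.
\end{enumerate}
\end{thm}
\begin{proof}\hfill
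\begin{description}
\item[$1\Rightarrow2$.]
As $G$ is consistent, we can choose for each $c\in G$ a rule $(\Prem_c,c)\in\I$ with $\Prem_c\subseteq G$. Let $t$ be the set of strings $j_0\cdots j_k$ with $j_0=j$ and $j_{i+1}\in\Prem_{j_i}$ for all $i<k$. The step at a node labelled $c$ is $(\Prem_c,c)$, so $t$ is a proof tree in $\I$. Its labels lie in $G\subseteq\beta$, so they have well-founded proof trees in $\Ig$ by Lemma~\ref{lem:ind}.

\item[$2\Rightarrow4$ and $2\Rightarrow5$.]
Let $t$ be as in condition 2. For each $n$, Lemma~\ref{lem:graft} gives a well-founded proof tree $t_n$ in $\Ig$ with $t_n[n]=t[n]$. Its steps at depths less than $n$ are those of $t$, so $t_n\in\T_n$. Moreover $t_n[n]=t[n]=t_{n+1}[n]$. The sequence is thus strongly approximating, and its limit is $t$.

\item[$4\Rightarrow6$ and $5\Rightarrow6$.] Immediate.

\item[$6\Rightarrow1$.]
Let $(t_n)$ be an approximating proof sequence for $j$, and let $S_n$ be the set of labels of the nodes in $t_n[n]$. Then $j\in S_0$, and $S_n\subseteq\beta$ by Lemma~\ref{lem:ind}. A node in $t_n[n]$ is also a node of $t_{n+1}$, of depth less than $n+1$. So the step of $t_{n+1}$ at that node is a rule of $\I$, and its premises lie in $S_{n+1}$. This shows that
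\[
S_n\subseteq F(S_{n+1}).
\]
Hence $\bigcup_n S_n$ is a consistent subset of $\beta$ containing $j$, and $j\in G$ by Proposition~\ref{prop:fp}.

\item[$1\Rightarrow3\Rightarrow2$.]
The tree built in $1\Rightarrow2$ has all its labels in $G$, so each label satisfies condition 4. This gives condition 3. Taking level $0$ in condition 3 gives condition 2.\qedhere
\end{description}
\end{proof}

The implication $6\Rightarrow1$ applies to sequences that condition 5 rejects, even when all rules have finitely many premises.

\begin{exa}
Let $\U=\N\cup\{c\}$ and $\gamma=\emptyset$. Let $\I$ consist of the rules $(\emptyset,n)$ and $(\{0,\dots,n\},c)$ for $n\in\N$. Let $t_n$ be the tree with root $c$ and with leaves labelled $0,\dots,n$ at depth $1$. Then $(t_n)$ is an approximating proof sequence. The step at the root of its limit is $(\N,c)$, which is not a rule. Nevertheless its set of labels is consistent, and this is all that the proof requires.
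\end{exa}

The remaining characterizations in~\cite{Dag19} (Theorem~4.10 and Corollary~4.12) concern the iterates of $F$. They played no part above, and we derive them for completeness.

\begin{cor}\label{cor:iter}
The set of roots of the trees in $\T_n$ is $F^n(\beta)$. If $F$ preserves intersections of descending sequences, then $j\in G$ if and only if $j$ has approximated proof trees of all levels.
\end{cor}
\begin{proof}
The first claim holds for $n=0$ by Lemma~\ref{lem:ind}, and passes from $n$ to $n+1$ by~\eqref{eq:rec}. In the second claim, ``only if'' follows from $1\Rightarrow4$. For ``if'', put $D=\bigcap_nF^n(\beta)$, so that $j\in D\subseteq\beta$. The sets $F^n(\beta)$ descend because $\beta$ is closed. Hence $F(D)=\bigcap_nF^{n+1}(\beta)\supseteq D$, and $D\subseteq G$ by Proposition~\ref{prop:fp}.
\end{proof}

\section{The case of corules}\label{sect:corules}

In \cite[Section~7]{Dag19}, the set $\gamma$ is generalized to an arbitrary set $\I^{\mathsf{co}}$ of \emph{corules}, and $\I\cup\I^{\mathsf{co}}$ takes the place of $\Ig$ in the definitions. Our proofs use only one fact about $\Ig$, namely that it is an inference system containing $\I$. Proposition~\ref{prop:fp}, Theorem~\ref{thm:main} and Corollary~\ref{cor:iter} therefore hold for corules, with the same proofs.

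\section{Related work}\label{sect:related}

For ordinary inference systems, the agreement between fixed points and proof trees is classical. Lemma~\ref{lem:ind} goes back to Aczel~\cite{Acz77}. Leroy and Grall \cite[Theorem~1]{LG09} prove both the inductive and the coinductive case, the latter by solving guarded equations. Our step $1\Rightarrow2$ is the usual unfolding of a choice of rules, which appears in~\cite{Dag19} as path expansion.

Coaxioms, the bounded fixed point and approximated proof trees come from~\cite{ADZ17}. The characterization by sequences was added in~\cite{Dag17,Dag19}. The picture of an infinite derivation completed at increasing depths by well-founded ones already occurs in the examples of \cite[Section~2.1]{Dag19}. Lemma~\ref{lem:graft} makes that picture into the proof. As we recall, the versions predating the 2020 correction of~\cite{Dag19} stated condition 6 without restriction. We have not rechecked them, and claim no priority for the statement. The corrected text proves it for bounded systems only, and we know of no earlier valid proof in general.

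The closest proof is that of \cite[Theorem~4.17]{Dag19}. Besides quoting the inductive equivalence, it proceeds as follows.
\begin{itemize}
\item It builds a family of sequences by simultaneous recursion, and proves by induction that consecutive terms agree. Here agreement is part of the statement of Lemma~\ref{lem:graft}.
\item It obtains the limit from two convergence theorems (4.13 and 4.15), and verifies that the limit is a proof tree. Here the limit is the tree we started from.
\item It returns to the fixed point through a result on subtrees (4.9), the description of the iterates of $F$ (4.10), the invariance of the fixed point under iterating its bound (3.10), and the proof-theoretic description of kernels (4.6). Here the inclusion $S_n\subseteq F(S_{n+1})$ replaces all four. It also makes the separate argument for bounded systems (4.18) unnecessary.
\end{itemize}
Quoting the classical coinductive equivalence, as in~\cite{ADZ17}, shortens the treatment of conditions 2 and 3, but does not address the sequences.

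Later, Dagnino~\cite{Dag21a} related the two kinds of semantics through an adjunction between sets of trees and sets of judgements. That paper applies the method to regular derivations, using a universal property of trees. His doctoral thesis~\cite{Dag21b} develops the proof-theoretic semantics for corules; we have not compared its proofs with ours in detail.

\section{Conclusions}\label{sect:conclu}

The equivalence of the semantics of coaxioms takes three steps: unfold a consistent set into a tree, graft onto its truncations, and collect the labels of the resulting sequence into a consistent set. The last step never asks whether the rule used at a node eventually stabilises. For this reason, to derive a judgement it is enough to exhibit any approximating proof sequence for it, whatever the sizes of the rules and whatever its limit.

\end{document}
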